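\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheoremstyle{citing}{6pt}{6pt}{\itshape}{0pt}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\zd}{\mathfrak{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\setminus}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
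\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cSt}{\St^{\operatorname{conj}}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\NConj}{\Conj_{\operatorname{N}}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\lk}{\operatorname{lk}}

\title{Automorphisms of Partially Commutative Groups:\\ Factorisation over Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\G$ be a finite simple graph with vertex set $X$. The \emph{partially commutative group}, or \emph{right-angled Artin group}, $G=G(\G)$ is generated by $X$, subject to the relations that adjacent vertices commute. By work of Servatius \cite{Ser} and Laurence \cite{Lau}, $\Aut(G)$ is generated by graph automorphisms, inversions, transvections and elementary conjugating automorphisms. This paper concerns the extent to which, in a product of such generators, those of like type can be collected together.

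Duncan, Kazachkov and Remeslennikov \cite{DKR} obtained a semi-direct decomposition of this kind for a subgroup of $\Aut(G)$. Duncan and Remeslennikov took up the problem for the whole group in \cite{DR2}, and described the subgroup generated by inversions and transvections in \cite{DR3}. In a different direction, Day and Wade \cite{DW} showed that $\Out(G)$ has a subnormal series whose factors are finite, free Abelian, general linear or Fouxe-Rabinovitch groups. Guirardel and Sale \cite{GS} determined when $\Out(G)$ is a product of finitely many cyclic groups, and when it virtually has an infinite-dimensional space of homogeneous quasimorphisms.

To state the result that we shall improve, write $\lk(x)$ for the set of neighbours of a vertex $x$, put $x^\perp=\lk(x)\cup\{x\}$, and let
\begin{gather*}
\ad(x)=\{y\in X:\lk(x)\subseteq y^\perp\},\qquad [x]=\{y\in X:\ad(y)=\ad(x)\},\\
\out(x)=\ad(x)\bs([x]\cup x^\perp).
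\end{gather*}
Intersections of sets $\ad(x)$ are called \emph{admissible}, and form a lattice $\cK$. For $Y\subseteq X$ let $G(Y)=\langle Y\rangle$. The following subgroups of $\Aut(G)$ are studied in \cite{DR2}.
\begin{itemize}
\item $\St(\cK)$ consists of the automorphisms preserving $G(Y)$, for each $Y\in\cK$. It is generated by the inversions and transvections \cite{DR3}.
\item $\cSt(\cK)$ consists of those preserving each such $G(Y)$ up to conjugacy. We have $\Aut(G)=\cSt(\cK)\rtimes\Omega$, for a finite group $\Omega$ of graph automorphisms.
\item $\Conj(G)$ consists of those sending each vertex to a conjugate of itself.
\item $\NConj(G)$ consists of those acting on each $G(\ad(x))$ as a conjugation.
\end{itemize}
Call a vertex $v$ \emph{balanced} if $\out(v)$ meets at most one component of $\G\bs v^\perp$, and call $\G$ \emph{balanced} if all its vertices are. Duncan and Remeslennikov proved \cite[Theorem 4.19]{DR2} that, for connected $\G$,
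\begin{equation}\label{eq:DR}
\cSt(\cK)=\St(\cK)\Conj(G)\quad\textrm{if and only if}\quad \G\textrm{ is balanced.}
\end{equation}
For balanced graphs the factorisation is in general not unique. For unbalanced graphs \eqref{eq:DR} leaves open which automorphisms factorise, whether some larger number of factors would suffice, and what decomposition holds instead. We settle all of these points, without assuming connectedness.

Let $R$ be the group of elements of $\cSt(\cK)$ which also preserve each $G(\ad(v)\bs[v])$ up to conjugacy. In Definition \ref{defn:M} we give an explicit subgroup $M$ of $\Conj(G)$ which is a complement to $\St(\cK)$ in $R$. Our main theorem says that a group between $\St(\cK)$ and $\cSt(\cK)$ either factorises uniquely with two factors, or does not factorise with any number of them.

\begin{varthm}[Theorem \ref{thm:main}]
Let $\G$ be any finite graph and let $\St(\cK)\le L\le\cSt(\cK)$. The following are equivalent.
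\begin{enumerate}[(i)]
\item $L\le R$.
\item Each element of $L$ is uniquely a product $\sigma\mu$, with $\sigma\in\St(\cK)$ and $\mu\in L\cap M$.
\item $L\subseteq\St(\cK)\Conj(G)$.
\item $L$ is a product of finitely many subgroups, each of which is cyclic or is conjugate in $L$ to $\St(\cK)$ or to $L\cap\Conj(G)$.
\item The homogeneous quasimorphisms of $L$ which vanish on $\St(\cK)$ and on $L\cap\Conj(G)$ form a finite-dimensional space.
\end{enumerate}
For $L=\cSt(\cK)$ these conditions hold if and only if $\G$ is balanced.
\end{varthm}

Statement \eqref{eq:DR} is the case of (iii) in which $\G$ is connected and $L=\cSt(\cK)$; we do not use it in the proof. For unbalanced $\G$ we obtain quasimorphisms on the whole of $\Aut(G)$ (Corollary \ref{cor:aut}). The dividing line is different from that of \cite{GS}. For instance, the graph of a non-Abelian free group $F$ is balanced, although $\Out(F)$ is not a finite product of cyclic groups.

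Next we supply the missing factors. Let $[v_1],\ldots,[v_r]$ be the classes of unbalanced vertices, numbered so that $|\ad(v_1)|\ge\cdots\ge|\ad(v_r)|$. To $[v_j]$ we attach a subgroup $W_j$, generated by lifts of the Fouxe-Rabinovitch generators for the free product $G([v_j]\cup\out(v_j))$ (Definition \ref{defn:W}). Let $T_j$ be a right transversal, in $W_j$, for the stabiliser of the conjugacy class of $G(\ad(v_j)\bs[v_j])$.

\begin{varthm}[Theorem \ref{thm:normal}]
For every finite graph $\G$,
\[\Aut(G)=\big(\St(\cK)\,M\,W_r\cdots W_1\big)\rtimes\Omega.\]
Each automorphism is uniquely a product $\sigma\mu t_r\cdots t_1\omega$, with $\sigma\in\St(\cK)$, $\mu\in M$, $t_j\in T_j$ and $\omega\in\Omega$.
\end{varthm}

No $W_j$ can be omitted, even if the other factors may be conjugated and repeated (Corollary \ref{cor:aut}). We also find exactly how many factors from $\St(\cK)$ and $\Conj(G)$ a given automorphism needs. To $[v_j]$ we associate a bipartite graph $\Delta_j$, depending only on the free product above, on which $\cSt(\cK)$ acts. It has path metric $d_j$ and a base edge with endpoints $\bb_j(\St(\cK))$ and $\bb_j(\Conj(G))$.

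\begin{varthm}[Theorem \ref{thm:length}]
Let $n\ge2$ and let $K_1,\ldots,K_n$ be alternately $\St(\cK)$ and $\Conj(G)$, starting with either. An element $\phi$ of $\cSt(\cK)$ lies in $K_1\cdots K_n$ if and only if
\[d_j\big(\bb_j(K_1)\phi,\bb_j(K_n)\big)\le n-1,\quad\textrm{for }j=1,\ldots,r.\]
\end{varthm}

For $n=2$ we show that this condition is decidable; we do not give an algorithm for larger $n$.

Finally, \cite[Question 4.7]{DR2} asks whether $\cSt(\cK)=\St(\cK)\NConj(G)$, and an example there shows that this can fail. We determine when it holds. Let $\G^x$ be obtained from $\G\bs x^\perp$ by joining any two of its vertices that lie in a common set $\ad(v)$, $v\in X$.

\begin{varthm}[Theorem \ref{thm:nconj}]
$\cSt(\cK)=\St(\cK)\NConj(G)$ if and only if, for every $x\in X$, each component of $\G^x$ contains at most one component of $\G\bs x^\perp$ having more than one vertex. Otherwise $\St(\cK)\NConj(G)$ has infinite index in $\cSt(\cK)$.
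\end{varthm}

Section \ref{sec:prelim} collects the results that we quote and describes the action of $\cSt(\cK)$ on admissible subgroups. In Section \ref{sec:st} we characterise the automorphisms that factorise and construct $M$. Section \ref{sec:unbal} introduces $W_j$ and $\Delta_j$ and proves Theorems \ref{thm:normal} and \ref{thm:length}. Theorem \ref{thm:main} is proved in Section \ref{sec:bounded} and Theorem \ref{thm:nconj} in Section \ref{sec:nconj}.

\section{Preliminaries}\label{sec:prelim}

Maps are written on the right, $g^h=h^{-1}gh$, and $\gamma_h$ is the map $g\mapsto g^h$. From now on we abbreviate
\[A=\cSt(\cK),\qquad S=\St(\cK),\qquad C=\Conj(G).\]
Partially commutative groups are torsion-free and residually finite, and hence Hopfian. The centraliser of a vertex $x$ is $G(x^\perp)$. Killing $X\bs Y$ gives a retraction of $G$ onto $G(Y)$. Consequently $G(Y)\cap G(Y')=G(Y\cap Y')$, and elements of $G(Y)$ which are conjugate in $G$ are conjugate in $G(Y)$.

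Each of the following automorphisms fixes the vertices not mentioned. The \emph{inversion} $\iota_x$ inverts $x$. For $y\in\ad(x)\bs\{x\}$ and $\varepsilon=\pm1$, the \emph{transvection} $\tau_{x^\varepsilon,y}$ sends $x^\varepsilon$ to $x^\varepsilon y$. For a union $D$ of components of $\G\bs x^\perp$, the automorphism $\alpha_{D,x}$ conjugates each vertex of $D$ by $x$. It is an \emph{elementary conjugating automorphism} if $D$ is a single component.

\begin{theorem}[{\cite{Lau}, \cite[Theorems 4.4 and 4.5]{DR2}}]\label{thm:known}
The elementary conjugating automorphisms generate $C$. Together with the inversions and transvections, which lie in $S$, they generate $A$. The subgroup $\NConj(G)$ is normal in $A$, and $\Aut(G)=A\rtimes\Omega$ for a group $\Omega$ of graph automorphisms.
\end{theorem}

\subsection{Admissible sets}

We use three facts from \cite[Lemmas 2.5 and 2.6]{DR2}.
\begin{enumerate}[(a)]
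\item If $y\in\ad(x)$ then $\ad(y)\subseteq\ad(x)$.
\item $y\in[x]$ if and only if $x^\perp=y^\perp$ or $\lk(x)=\lk(y)$.
\item If $x$ and $y$ are adjacent then $G(\ad(x))$ and $G(\ad(y))$ commute elementwise.
\end{enumerate}
For $v\in X$ let $\zd(v)=(\ad(v)\cap v^\perp)\bs[v]$, so that $\ad(v)$ is the disjoint union of $\zd(v)$, $\out(v)$ and $[v]$. Put
\[U_v=G(\ad(v)),\quad Z_v=G(\zd(v)),\quad P_v=G(\out(v)),\quad H_v=G([v]\cup\out(v)).\]
These depend only on $[v]$. As $\zd(v)\subseteq\lk(v)$, the group $Z_v$ is central in $U_v$. If $[v]$ contains a neighbour $v'$ of $v$, then $\ad(v)\subseteq v'^\perp=v^\perp$, so $\out(v)$ is empty and $U_v$ is Abelian. Otherwise all vertices of $[v]$ have the same link, and none is adjacent to a vertex of $[v]\cup\out(v)$. In both cases
\[U_v=Z_v\times H_v,\qquad H_v=P_v*G([v]),\]
and $G([v])$ is free on $[v]$ whenever $P_v\ne1$.

Each of $\ad(v)$, $\ad(v)\bs[v]$ and $\zd(v)$ contains $\ad(u)$ whenever it contains $u$. For the first two this follows from (a). For the third, note also that $v\in\lk(u)$ implies $\ad(u)\subseteq v^\perp$. Thus $S$ preserves $U_v$, $Z_vP_v$ and $Z_v$.

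Let $D_1,\ldots,D_m$ be the components of $\G\bs\lk(v)$ that meet $\out(v)$. They are also components of $\G\bs v^\perp$, so $v$ is balanced if and only if $m\le1$. Each $u\in\out(v)$ has $\lk(u)\supsetneq\lk(v)$. Hence $D_i$ has at least two vertices, and so does not meet $[v]$. Writing $H_{v,i}=G(\out(v)\cap D_i)$, we have
\[P_v=H_{v,1}*\cdots*H_{v,m}.\]

Let $\pi_v:G\to H_v$ be the retraction. For $\phi\in A$ define $\phi_v:H_v\to H_v$ by $h\phi_v=h\phi\pi_v$. The next lemma is a version of the restriction and projection homomorphisms of \cite{CCV,GS,DW}.

\begin{lemma}\label{lem:res}
Let $\phi\in A$ and $v\in X$. There is $g\in G$ with $U_v\phi=U_v^g$ and $Z_v\phi=Z_v^g$. The map $\phi_v$ is an automorphism of $H_v$ preserving the conjugacy class of each $H_{v,i}$. Sending $\phi$ to the class of $\phi_v$ defines a homomorphism $\rho_v:A\to\Out(H_v)$.
\end{lemma}

\begin{proof}
The automorphisms for which $g$ exists form a group. For such a $\phi$, the map $\phi\gamma_g^{-1}$ induces an automorphism of $U_v/Z_v\cong H_v$, which differs from $\phi_v$ by conjugation by $g\pi_v$. So $\rho_v$ is a homomorphism on this group, and it suffices to check the lemma on generators of $A$.

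For inversions and transvections take $g=1$. Suppose a transvection multiplies $u\in\out(v)\cap D_i$ by $x\in\ad(u)$. Now $u$ has a neighbour in $D_i$, and $x$ is equal or adjacent to this neighbour. Hence $x\in\ad(v)\cap(D_i\cup\lk(v))$, and $Z_vH_{v,i}$ is preserved.

Let $\phi=\alpha_{D,x}$. If $x\notin\ad(v)$, choose $u\in\lk(v)\bs x^\perp$. As $\ad(v)\subseteq u^\perp$, the set $\ad(v)\bs x^\perp$ lies in one component of $\G\bs x^\perp$. Therefore
\begin{equation}\label{eq:inner}
\alpha_{D,x}\textrm{ acts on $U_v$ as $1$ or as $\gamma_x$, if }x\notin\ad(v).
\end{equation}
If $x\in\ad(v)$ then $\phi$ preserves $U_v$ and fixes $Z_v$. It preserves $H_{v,i}$ if $x\in\zd(v)\cup D_i$. In the remaining case $x$ lies in a component of $\G\bs\lk(v)$ other than $D_i$. Then $D_i$ lies in one component of $\G\bs x^\perp$, and $\phi$ acts on $H_{v,i}$ as $1$ or $\gamma_x$.
\end{proof}

By the first paragraph of this proof, $\phi\in A$ preserves the conjugacy class of $Z_vP_v=G(\ad(v)\bs[v])$ if and only if $\phi_v$ preserves that of $P_v$. Thus
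\[R=\{\phi\in A: P_v\phi_v\textrm{ is conjugate to $P_v$ in $H_v$, for all }v\in X\}.\]

\begin{corol}\label{cor:R}
The conjugacy class of $P_v$ is fixed by $\phi_v$ for all $\phi\in A$ if and only if $v$ is balanced. In particular $R=A$ if and only if $\G$ is balanced.
\end{corol}

\begin{proof}
If $m\le1$ apply Lemma \ref{lem:res}. If $m\ge2$, choose $1\ne h_i\in H_{v,i}$. Then $\alpha_{D_1,v}$ sends $h_1h_2$ to $v^{-1}h_1vh_2$, which is not conjugate into $P_v$.
\end{proof}

\subsection{Free products}

We need the following form of the generating theorem of Fouxe-Rabinovitch \cite{FR}; see also \cite{Gil}.

\begin{theorem}\label{thm:FR}
Let $H=H_1*\cdots*H_m*F(Y)$, where the $H_i$ are non-trivial partially commutative groups and $Y$ is finite. The group of automorphisms of $H$ that act on each $H_i$ as a conjugation is generated by
\begin{enumerate}[(i)]
\item the automorphisms conjugating one $H_i$ by a standard generator of $H$, and fixing the other factors; and
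\item the inversions of letters of $Y$, and the transvections of letters of $Y$ by other standard generators of $H$.
\end{enumerate}
\end{theorem}

The theorem is usually given for freely indecomposable, non-cyclic $H_i$. In that case $\Aut(H)$ is generated by (i), (ii) and the automorphisms which permute the subgroups $H_i$ and fix $Y$. Those of the last kind normalise the group generated by (i) and (ii), and the statement follows. In general, extend the given automorphism to $(H_1\times\ZZ)*\cdots*(H_m\times\ZZ)*F(Y)$, using the same conjugators, apply the special case, and kill the new generators.

\subsection{Quasimorphisms}

A \emph{quasimorphism} of a group is a real function $f$ for which $|f(gh)-f(g)-f(h)|$ is bounded. It is \emph{homogeneous} if $f(g^n)=nf(g)$ for all $g$ and all $n\in\ZZ$. Every quasimorphism is at bounded distance from its homogenisation $g\mapsto\lim f(g^n)/n$. A homogeneous quasimorphism is constant on conjugacy classes, is zero if it is bounded, and passes to the quotient by any normal subgroup on which it vanishes.

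Let $F$ be free of finite rank at least $3$. An element of $\Out(F)$ is \emph{fully irreducible} if no positive power of it fixes the conjugacy class of a proper non-trivial free factor.

\begin{theorem}\label{thm:out}
Let $\Lambda$ be a subgroup of $\Out(F)$ which is not virtually cyclic. Suppose that no conjugacy class of proper non-trivial free factors has finite $\Lambda$-orbit. Then $\Lambda$ has an infinite-dimensional space of homogeneous quasimorphisms vanishing on all elements that are not fully irreducible.
\end{theorem}

This combines three published results. First, $\Lambda$ contains a fully irreducible element; this is due to Handel and Mosher \cite{HM} for finitely generated $\Lambda$ and to Horbez \cite{Hor} in general. Secondly, Bestvina and Feighn \cite{BFe} prove that the free factor graph is hyperbolic, that its loxodromic elements are the fully irreducible ones, and that the action is weakly properly discontinuous. Thirdly, for such an action Bestvina and Fujiwara \cite[Theorem 7]{BFu} construct infinitely many quasimorphisms of $\Lambda$, independent modulo bounded functions. The value of each of them at $g$ is a difference of two numbers between $0$ and $d(x_0,gx_0)$, for a base vertex $x_0$ \cite[Section 2]{BFu}. So their homogenisations vanish on elements with bounded orbits.

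\section{The stabiliser $\St(\cK)$ and its complement}\label{sec:st}

\begin{defn}
A \emph{$v$-basis} is a tuple $(u_y)_{y\in[v]}$ of elements of $H_v$ which, together with $P_v$, generate $H_v$.
\end{defn}

Since $H_v$ is Hopfian, the $v$-bases are the images of $(y)_{y\in[v]}$ under automorphisms of $H_v$ fixing $P_v$ pointwise. The next lemma is essentially a reformulation of the decomposition of $S$ in \cite{DR3}.

\begin{lemma}\label{lem:st}
Let $u_x\in U_x$, for each $x\in X$. The map $x\mapsto u_x$ extends to an element of $S$ if and only if $(u_y\pi_v)_{y\in[v]}$ is a $v$-basis for every $v$.
\end{lemma}

\begin{proof}
The condition is necessary, as $S$ preserves $U_v$ and $Z_vP_v$. Suppose it holds. By (c) the map extends to an endomorphism $\sigma$ of $G$. We show that $U_v\sigma=U_v$, by induction on $|\ad(v)|$. The group $Z_vP_v$ is generated by the $U_x$ with $\ad(x)\subsetneq\ad(v)$, so it is mapped onto itself. Together with the $u_y$, $y\in[v]$, it generates $U_v$, which completes the induction. Hence $\sigma$ is surjective, so is an automorphism, and it lies in $S$.
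\end{proof}

\begin{prop}\label{prop:crit}
An element $\phi$ of $A$ lies in $CS$ if and only if, for every unbalanced $v$, there is a $v$-basis $(u_y)$ with $u_y$ conjugate to $y\phi_v$ for each $y\in[v]$. Moreover $R\subseteq CS$.
\end{prop}

\begin{proof}
If $\phi=\chi\sigma$, with $\chi\in C$ and $\sigma\in S$, then $y\phi$ is conjugate to $y\sigma$, and we may take $u_y=y\sigma\pi_v$.

Conversely, the condition at $v$ holds whenever $P_v\phi_v=P_v^h$ for some $h\in H_v$, since then $(y\phi_v\gamma_h^{-1})$ is a $v$-basis. In particular it holds if $v$ is balanced or if $\phi\in R$. Suppose then that it holds at every vertex. By Lemma \ref{lem:res}, each $y\phi$, $y\in[v]$, has a conjugate in $U_v$. After a further conjugation by an element of $H_v$, this conjugate projects to $u_y$. Lemma \ref{lem:st} now gives $\sigma\in S$ with $x\sigma$ conjugate to $x\phi$ for all $x\in X$. Thus $\phi\sigma^{-1}\in C$.
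\end{proof}

Since $SC=(CS)^{-1}$, this also describes $SC$.

\begin{corol}
There is an algorithm to decide whether a given element of $A$ lies in $\St(\cK)\Conj(G)$.
\end{corol}

\begin{proof}
For unbalanced $v$, form the partially commutative group $H^+=(P_v\times\ZZ)*F([v])$. We claim that the condition of Proposition \ref{prop:crit} holds at $v$ if and only if some automorphism of $H^+$ sends each $y\in[v]$ to a conjugate of $y\phi_v$. A $v$-basis as in the proposition gives such an automorphism. Conversely, by Kurosh's theorem such an automorphism may be composed with an inner one so as to preserve $P_v\times\ZZ$. Killing $\ZZ$ then turns the images of the letters $y$ into a $v$-basis. This proves the claim. Day \cite{Day} gives an algorithm to decide whether two tuples of conjugacy classes of a partially commutative group lie in the same orbit of its automorphism group.
\end{proof}

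\begin{exam}
Suppose that $v$ is unbalanced and $[v]=\{v\}$. Apply Theorem \ref{thm:FR} to $P_v*\langle v\rangle$, with $P_v$ as the only factor $H_i$. Each generator preserves the number of occurrences of $v^{\pm1}$ in a cyclically reduced word. So the condition of Proposition \ref{prop:crit} at $v$ is that $v^{\pm1}$ occurs exactly once in the cyclic reduction of $v\phi_v$.

For instance, let $\G$ be the tree with edges $cv$, $ca$, $cb$, $aa'$ and $bb'$. Only $v$ is unbalanced, and $H_v=F(a,b,v)$. Let $\tau\in S$ send $v$ to $vba$ and fix the other vertices, and let $\alpha=\alpha_{\{a,a'\},v}$. Then $v\tau\alpha=vbv^{-1}av$, so $\tau\alpha\notin CS$.
\end{exam}

We now construct the complement. If $P_v\ne1$ let $N_v$ be the normal closure of $[v]$ in $H_v$, so that $H_v=P_v\ltimes N_v$. If $P_v=1$ let $N_v=1$.

\begin{defn}\label{defn:M}
Let $M$ be the set of $\phi\in C$ such that, for every $v\in X$, there is $g\in N_v$ with
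\[P_v\phi_v=P_v^g\qquad\textrm{and}\qquad y\phi_v=y^g,\textrm{ for all }y\in[v].\]
\end{defn}

If every $U_v$ is Abelian, which is the case of no dominated vertices in \cite[Theorem 4.10]{DR2}, then $M=C$.

\begin{prop}\label{prop:M}
$M$ is a subgroup of $R$, with $R=SM$ and $S\cap M=1$.
\end{prop}

\begin{proof}
Elements of $C$ preserve $\ker\pi_v$, so $\phi\mapsto\phi_v$ is a homomorphism from $C$ to $\Aut(H_v)$. The condition at $v$ says that $\phi_v=\psi\gamma_g$, where $g\in N_v$ and $\psi$ preserves $P_v$ and fixes $[v]$ pointwise. Such $\psi$ preserve $N_v$, so these products form a group. Hence $M$ is a subgroup, and it clearly lies in $R$.

As $S\le R\subseteq CS$, we have $R=(R\cap C)S=S(R\cap C)$. Let $\phi\in R\cap C$. For each class $[v]$ choose $g\in N_v$ with $P_v\phi_v=P_v^g$, and put $\theta=\phi_v\gamma_g^{-1}$. Then $\theta$ preserves $P_v$, so $(y\theta^{-1})_{y\in[v]}$ is a $v$-basis, and $y\theta^{-1}$ is conjugate to $y$. By Lemma \ref{lem:st} there is $\sigma\in S\cap C$ with $y\sigma=y\theta^{-1}$, simultaneously for all classes. Now $(\sigma\phi)_v=\sigma_v\theta\gamma_g$ sends $P_v$ to $P_v^g$ and each $y\in[v]$ to $y^g$. Thus $\sigma\phi\in M$, and $R=SM$.

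Let $\phi\in S\cap M$, let $v\in X$, and let $g$ be as in Definition \ref{defn:M}. If $P_v\neq1$ then $g$ normalises the free factor $P_v$, so $g\in P_v\cap N_v=1$. If $P_v=1$ then $g=1$ by definition. Hence $v\phi\pi_v=v$. But $v\phi$ is conjugate to $v$ in $U_v=Z_v\times H_v$, so it lies in $H_v$. Therefore $v\phi=v$.
\end{proof}

\section{Decomposition over unbalanced vertices}\label{sec:unbal}

Let $v$ be unbalanced and let $x\in[v]\cup\out(v)$. Since $\lk(v)\subseteq x^\perp$, the set $D_i\bs x^\perp$ is a union of components of $\G\bs x^\perp$. So $\beta_{i,x}=\alpha_{D_i\bs x^\perp,x}$ is defined. It conjugates $D_i$ by $x$ and fixes all other vertices.

\begin{defn}\label{defn:W}
Let $W_v$ be the subgroup of $A$ generated by all $\beta_{i,x}$, $\iota_y$ and $\tau_{y^{\pm1},x}$, where $x\in[v]\cup\out(v)$ and $y\in[v]$, with $x\ne y$ in the last case. Let $W_v^c\le W_v\cap C$ be generated by the $\beta_{i,x}$ and the products $\tau_{y,x}\tau_{y^{-1},x}$.
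\end{defn}

Let $O_v$ be the group of automorphisms of $H_v$ that permute the conjugacy classes of the $H_{v,i}$. Let $\FR_v$ be the normal subgroup of those that act on each $H_{v,i}$ as a conjugation. Write $\bp_v$ for the conjugacy class of $P_v$ in $H_v$, and $\by_v$ for the tuple of conjugacy classes of the letters of $[v]$.

\begin{defn}
The bipartite graph $\Delta_v$ has vertex set $\bp_vO_v\sqcup\by_vO_v$, and an edge joining $\bp_v\theta$ to $\by_v\theta$ for each $\theta\in O_v$ (without multiple edges). The group $A$ acts on it through $\rho_v$. We put $\bb_v(S)=\bp_v$ and $\bb_v(C)=\by_v$.
\end{defn}

Thus $S$ fixes $\bb_v(S)$ and $C$ fixes $\bb_v(C)$. The neighbours of $\bp_v$ are exactly the tuples of conjugacy classes of $v$-bases.

\begin{lemma}\label{lem:W}
Let $v$ and $w$ be unbalanced vertices.
\begin{enumerate}[(i)]
\item $W_v$ preserves $H_v$ and restricts on it to $\FR_v$. Each $\theta\in O_v$ is a product $\psi\theta'$, where $\psi$ fixes $\bp_v$ and $\by_v$, and $\theta'\in\FR_v$.
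\item $W_v$ is transitive on $\bp_vO_v$, and $W_v^c$ is transitive on the neighbours of $\by_v$.
\item $W_v$ fixes $\by_w$ if $w\notin[v]$, and fixes $\bp_w$ if $w\notin\ad(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first statement is Theorem \ref{thm:FR}. For the second, suppose $H_{v,i}\theta=H_{v,i'}^{g_i}$. Let $\psi$ agree with $\theta\gamma_{g_i}^{-1}$ on $H_{v,i}$, for each $i$, and fix $[v]$ pointwise. Then $\psi^{-1}\theta\in\FR_v$.

(ii) The first statement follows from (i). A neighbour of $\by_v$ has the form $\bp_v\theta$ with $\by_v\theta=\by_v$, and by (i) we may take $\theta\in\FR_v$. Then $\theta$ acts as a conjugation on each $H_{v,i}$ and on each $\langle y\rangle$, $y\in[v]$. Theorem \ref{thm:FR}, applied to these factors with $Y$ empty, shows that $\theta$ is the restriction of an element of $W_v^c$.

(iii) The generators of $W_v$ send each vertex outside $[v]$ to a conjugate of itself, which gives the first statement. Let $w\notin\ad(v)$, so that $[w]\cap\ad(v)$ is empty. Each generator of $W_v$ lies in $S$ or has the form $\alpha_{D,x}$ with $x\notin[w]$. If $x\in\ad(w)$ then $\alpha_{D,x}$ preserves $Z_wP_w$, and otherwise \eqref{eq:inner} applies.
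\end{proof}

Number the unbalanced classes $[v_1],\ldots,[v_r]$ as in the introduction, and write the subscript $j$ in place of $v_j$. If $i<j$ then $v_i\notin\ad(v_j)$, so
\begin{equation}\label{eq:tri}
W_j\textrm{ fixes }\bp_i,\textrm{ for all }i<j.
\end{equation}
Recall that $T_j$ is a right transversal for the stabiliser of $\bp_j$ in $W_j$.

\begin{theorem}\label{thm:normal}
For every finite graph, $\Aut(G)=(SMW_r\cdots W_1)\rtimes\Omega$. Each automorphism is uniquely a product $\sigma\mu t_r\cdots t_1\omega$, with $\sigma\in S$, $\mu\in M$, $t_j\in T_j$ and $\omega\in\Omega$.
\end{theorem}

\begin{proof}
Let $A_j$ be the subgroup of $A$ fixing $\bp_1,\ldots,\bp_j$. Then $A_0=A$ and, by Corollary \ref{cor:R}, $A_r=R$. By \eqref{eq:tri}, $W_j\le A_{j-1}$. Since $W_j$ is transitive on $\bp_jO_j$, the set $T_j$ is a right transversal for $A_j$ in $A_{j-1}$. Now apply Proposition \ref{prop:M} and Theorem \ref{thm:known}.
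\end{proof}

\begin{theorem}\label{thm:length}
Let $n\ge2$ and let $K_1,\ldots,K_n$ be alternately $S$ and $C$, starting with either. An element $\phi$ of $A$ lies in $K_1\cdots K_n$ if and only if $d_j(\bb_j(K_1)\phi,\bb_j(K_n))\le n-1$, for $j=1,\ldots,r$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the graph with vertex set $\prod_j\bp_jO_j\sqcup\prod_j\by_jO_j$, in which vertices from the two parts are adjacent if they are adjacent in every coordinate. Put $\bb(S)=\bp=(\bp_j)$ and $\bb(C)=\by=(\by_j)$.

We first show that $K$ is transitive on the neighbours of $\bb(K)$, for $K=S,C$. For $S$ this is Lemma \ref{lem:st}. Let $\mathbf q$ be a neighbour of $\by$ whose first $j-1$ coordinates agree with those of $\bp$. By Lemma \ref{lem:W}(ii) and \eqref{eq:tri}, an element of $W_j^c$ takes $\mathbf q$ to a neighbour of $\by$ whose first $j$ coordinates do so. By induction $\mathbf q\in\bp C$.

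We claim that $\phi\in K_1\cdots K_n$ if and only if $\Delta$ has a walk of length $n-1$ from $\bb(K_1)\phi$ to $\bb(K_n)$. Proposition \ref{prop:crit} says that $\phi\in CS$ if and only if $\by\phi$ is adjacent to $\bp$. Applied to $\phi$ and to $\phi^{-1}$, this gives the case $n=2$. Let $n\ge3$. Then $\phi\in K_1\cdots K_n$ if and only if $\phi\chi^{-1}\in K_1\cdots K_{n-1}$ for some $\chi\in K_n$. By induction this means that a walk of length $n-2$ joins $\bb(K_1)\phi$ to $\bb(K_{n-1})\chi$. As $\chi$ varies, the latter vertex runs through all neighbours of $\bb(K_n)$, and the claim follows.

Such a walk exists in $\Delta$ if and only if one exists in every $\Delta_j$. In $\Delta_j$ the distance between the endpoints has the parity of $n-1$, and a walk can be lengthened by two by backtracking. So the walk exists exactly when this distance is at most $n-1$.
\end{proof}

\begin{corol}
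The word length of $\phi\in A$ with respect to $S\cup C$ differs by at most $2$ from $\max_jd_j(\bp_j,\bp_j\phi)$. With this word metric $A$ is quasi-isometric to $\Delta_1\times\cdots\times\Delta_r$.
\end{corol}

\begin{proof}
Let $\ell$ be the length and $d$ the maximum, taken to be $0$ if $r=0$. Then $\phi$ lies in a product $SC\cdots S$ of at most $\ell+2$ factors, so $d\le\ell+1$. Conversely $d$ is even, and the theorem gives $\ell\le d+1$ if $d\geq 2$. If $d=0$ then $\phi\in R$ and $\ell\le2$. Finally, the proof of Theorem \ref{thm:normal} shows that $A$ is transitive on $\prod_j\bp_jO_j$.
\end{proof}

\section{Bounded products}\label{sec:bounded}

\subsection{Quasimorphisms from free products}

In this subsection
\[H=P*F(Y),\qquad P=H_1*\cdots*H_m,\]
where $Y$ is finite and non-empty. Call a subgroup $\Lambda$ of $\Aut(H)$ \emph{full} if it contains $\Inn(H)$ and, for all $y\in Y$ and $u\in\langle P,Y\bs\{y\}\rangle$, the two automorphisms $y\mapsto yu$ and $y\mapsto uy$ that fix $P$ and the other letters.

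We shall make the $H_i$ finite and let $\Lambda$ act on a characteristic free subgroup of finite index. This is a familiar way to represent automorphisms of free products; see for example \cite{Mar}. The work lies in controlling the invariant free factors of that subgroup.

\begin{lemma}\label{lem:irred}
Suppose that $m\ge2$, that each $H_i$ is finite of order at least $3$, and that $\Lambda$ is full. Let $F$ be a characteristic free subgroup of finite index in $H$. If the conjugacy class of some proper non-trivial free factor of $F$ has finite $\Lambda$-orbit, then some element of infinite order in $H$ is conjugate into $P\theta$ for every $\theta\in\Lambda$.
\end{lemma}

\begin{proof}
Choose such a free factor $B_0$ of least rank, and let $\cB=\{B_0\theta:\theta\in\Lambda\}$. This family is closed under conjugation by $H$ and consists of finitely many conjugacy classes. The intersection of two members is a free factor of both. The non-trivial intersections form a $\Lambda$-invariant family with finitely many $F$-conjugacy classes, as the members are finitely generated. By minimality of the rank,
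\begin{equation}\label{eq:mal}
\textrm{distinct members of $\cB$ intersect trivially.}
\end{equation}
It suffices to show that every element of every member of $\cB$ is conjugate into $P$, for then any non-trivial element of $B_0$ has the required property.

Suppose not. Then some letter $y\in Y$ occurs in the cyclically reduced form of such an element. Put $E=\langle P,Y\bs\{y\}\rangle$, and let $\cT$ be the Bass--Serre tree of $H=E*\langle y\rangle$, viewed as an HNN extension. Its vertices are the cosets $hE$. Its edges are the elements $h\in H$, the edge $h$ running from $hE$ to $hyE$. The group $H$ acts on the left, freely and transitively on edges.

For $B\in\cB$ let $\cT(B)$ be the union of the axes of the hyperbolic elements of $B$. It has finitely many $B$-orbits of edges, and by assumption it is non-empty for some $B$. Hence the set $\cB_1$ of those $B\in\cB$ for which $\cT(B)$ contains the edge $1$ is finite and non-empty. Fix $B\in\cB_1$. We claim that $B\cap E$ has finite index in $E$.

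For $u\in E$ define $\theta_u$ by $y\theta_u=yu^{-1}$ and $e\theta_u=ueu^{-1}$, for $e\in E$. Then $\theta_u\theta_{u'}=\theta_{u'u}$, and $\theta_u\in\Lambda$ since $\Lambda$ is full. The rule $h\mapsto h\theta_u$ defines an automorphism of $\cT$ which fixes the edge $1$ and carries $\cT(B')$ to $\cT(B'\theta_u)$, for $B'\in\cB$. So the $\theta_u$ permute $\cB_1$, and $E_0=\{u\in E:B\theta_u=B\}$ has finite index in $E$.

Now $\cT(B)$ contains a second edge at the vertex $E$. It is either $e$, with $1\ne e\in E$, or $ey^{-1}$, with $e\in E$. Its image under $\theta_u$ is $ueu^{-1}$ or $uey^{-1}$, respectively. Accordingly put
\[Q=\{ueu^{-1}:u\in E_0\}\qquad\textrm{or}\qquad Q=E_0e.\]
As $\cT(B)$ has finitely many $B$-orbits of edges, $Q$ lies in finitely many right cosets of $B\cap E$.

The group $E$ is a non-elementary virtually free group, and a free product in which every non-trivial conjugacy class is infinite. So $Q$ is infinite. For $u\in E_0$ the set $uQ$ equals $Qu$ or $Q$. The limit set of $Q$ in $\partial E$ is therefore non-empty, closed and $E_0$-invariant, and hence is all of $\partial E$. It is contained in the limit set of $B\cap E$, which is a finitely generated group by Howson's theorem. A finitely generated subgroup of infinite index in $E$ is quasiconvex and has a proper limit set. This proves the claim.

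By translation, each $B'\in\cB$ meets the stabiliser of the initial vertex of any edge of $\cT(B')$ in a subgroup of finite index. Replacing $y$ by $y^{-1}$ reverses the edges, so the same holds for terminal vertices. Thus $B$ contains subgroups of finite index of both $E$ and $yEy^{-1}$. It follows that $B$ meets $hBh^{-1}$ non-trivially for all $h\in E\cup\{y\}$. By \eqref{eq:mal}, $B$ is normal in $H$. This is impossible for a proper non-trivial free factor of $F$.
\end{proof}

\begin{prop}\label{prop:qm}
Suppose that each $H_i$ is finitely generated and residually finite, with at least $3$ elements. Let $\Lambda$ be a full subgroup of $\Aut(H)$ which permutes the conjugacy classes of the $H_i$ and does not fix the conjugacy class of $P$. Then $\Lambda$ has an infinite-dimensional space of homogeneous quasimorphisms vanishing on every element that fixes the conjugacy class of $P$ or of a letter of $Y$.
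\end{prop}

\begin{proof}
We use induction on $m$. The hypotheses cannot hold if $m=1$, so let $m\ge2$.

\emph{Step 1: reduction to finite factors.} There are $\theta\in\Lambda$ and $g\in P\theta$ such that $g$ is not conjugate into $P$. For otherwise each finitely generated group $P\theta$ would be conjugate into $P$, by Serre's fixed point lemma. Adjusting $\theta$ by an inner automorphism we would get $P\le P\theta^{-1}\le P^h$ for some $h$. As $P$ is malnormal this gives $P\theta=P$, so $\Lambda$ would fix the class of $P$.

Let $\bar H_i$ be the quotient of $H_i$ by the intersection of its subgroups of index at most $n$. It is finite, and the kernel of $H\to\bar H_1*\cdots*\bar H_m*F(Y)$ is $\Lambda$-invariant. Choose $n$ so large that $|\bar H_i|\ge3$ and that all syllables of a cyclically reduced form of $g$ survive. Then the image of $g$ is not conjugate into the image of $P$, so the image of $\Lambda$ satisfies the hypotheses. Quasimorphisms of this image pull back injectively to $\Lambda$ and retain the vanishing property. We may therefore assume that the $H_i$ are finite.

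\emph{Step 2: an invariant decomposition.} We form the meet of the free factors $P\theta$, as is done for free factor systems in \cite{BFH}. Consider any decomposition $P=J_1*\cdots*J_s$ into non-trivial factors. Each $J_k$ is a quotient of $P$, so is generated by torsion elements. Being malnormal, it contains a conjugate of some $H_i$. Different $J_k$ cannot contain conjugates of the same $H_i$, so $s\le m$.

Given $\theta\in\Lambda$, apply Kurosh's theorem to the subgroup $J_k$ of $H=P\theta*F(Y)\theta$. As $J_k$ has no non-trivial free quotient, it is a free product of intersections with conjugates of $P\theta$. Doing this for every $k$ refines the decomposition of $P$. A subgroup is conjugate into a new factor if and only if it is conjugate both into an old factor and into $P\theta$.

Start with $s=1$ and refine as long as some $\theta$ increases $s$. At the end, a subgroup is conjugate into some $J_k$ if and only if it is conjugate into every $P\theta$. The conjugates of the $J_k$ are the maximal subgroups with this property, so $\Lambda$ permutes the conjugacy classes of the $J_k$.

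If some $J_k$ is infinite, then Kurosh's theorem for $H_1*\cdots*H_m$ splits it further, and so $s<m$. The $J_k$ are finitely generated and virtually free, with at least $3$ elements, and we finish by induction. So assume that all the $J_k$ are finite. Then no element of infinite order is conjugate into every $P\theta$.

\emph{Step 3: passage to a free group.} Let $F$ be a characteristic free subgroup of finite index in $H$, of rank at least $3$, and let $\Lambda_F$ be the image of $\Lambda$ in $\Out(F)$. By Lemma \ref{lem:irred}, no conjugacy class of proper non-trivial free factors has finite $\Lambda_F$-orbit.

By Kurosh's theorem, $P\cap F$ and $\langle y\rangle\cap F$, for $y\in Y$, are proper non-trivial free factors of $F$. The $H$-conjugates of each form finitely many $F$-conjugacy classes. So an element of $\Lambda$ fixing the class of $P$ or of $y$ is not fully irreducible on $F$.

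Take $p\in P$ of infinite order, and let $\tau\in\Lambda$ send $y$ to $yp$ and fix $P$ and the other letters. If $1\ne y^n\in F$, then the elements $y^n\tau^k=(yp^k)^n$ are pairwise non-conjugate. Thus $\tau$ has infinite order in $\Lambda_F$. It fixes $P\cap F$, whose class has infinite orbit, so $\langle\tau\rangle$ has infinite index in $\Lambda_F$. Hence $\Lambda_F$ is not virtually cyclic, and Theorem \ref{thm:out} completes the proof.
\end{proof}

\subsection{Subgroups containing $\St(\cK)$}

\begin{theorem}\label{thm:main}
Let $\G$ be any finite graph and let $S\le L\le A$. The following are equivalent.
\begin{enumerate}[(i)]
\item $L\le R$.
\item Each element of $L$ is uniquely a product $\sigma\mu$, with $\sigma\in S$ and $\mu\in L\cap M$.
\item $L\subseteq SC$.
\item $L$ is a product of finitely many subgroups, each of which is cyclic or is conjugate in $L$ to $S$ or to $L\cap C$.
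\item The homogeneous quasimorphisms of $L$ which vanish on $S$ and on $L\cap C$ form a finite-dimensional space.
\end{enumerate}
For $L=A$ these conditions hold if and only if $\G$ is balanced.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:M}, (i) implies (ii), and clearly (ii) implies (iii). If (iii) holds then $L=S(L\cap C)$, which gives (iv).

Assume (iv). A quasimorphism as in (v) which also vanishes on a generator of each cyclic factor is bounded, and so is zero. The dimension in (v) is therefore at most the number of cyclic factors.

Suppose (i) fails. Then $L$ moves $\bp_v$, for some unbalanced $v$. Let $\Lambda$ be the preimage of $L\rho_v$ in $\Aut(H_v)$. It is full, as $S\le L$, and by Lemma \ref{lem:res} it satisfies the other hypotheses of Proposition \ref{prop:qm}. The resulting quasimorphisms vanish on $\Inn(H_v)$, so they pass to $L\rho_v$ and pull back injectively to $L$. They vanish on $S$, which fixes $\bp_v$, and on $L\cap C$, which fixes $\by_v$. Thus (v) fails.

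The last statement is Corollary \ref{cor:R}.
\end{proof}

In the last part of the next corollary we sum over graph automorphisms, a device used for quasimorphisms of $G$ itself in \cite{Kar}.

\begin{corol}\label{cor:aut}
Suppose that $\G$ is not balanced, and let $1\le j\le r$.
\begin{enumerate}[(i)]
\item $A$ is not a product of finitely many subgroups, each cyclic or conjugate in $A$ to $R$, to $C$ or to some $W_i$ with $i\ne j$.
\item $\Delta_j$ has infinite diameter.
\item $\Aut(G)$ has an infinite-dimensional space of homogeneous quasimorphisms vanishing on $S$ and $C$. In particular it is not a finite product of cyclic subgroups and conjugates of $S$ and $C$.
\end{enumerate}
\end{corol}

\begin{proof}
Put $v=v_j$, and let $V$ be the space given by Proposition \ref{prop:qm} for $\Lambda=O_v$. For $f\in V$ define $f_v(\phi)=f(\phi_v)$. This is a homogeneous quasimorphism of $A$. It vanishes on $R$, on $C$ and, by Lemma \ref{lem:W}(iii), on $W_i$ for $i\ne j$. If $f$ vanishes on the normal subgroup $\FR_v$, then it passes to $O_v/\FR_v$ and is zero by Lemma \ref{lem:W}(i). So $f\mapsto f_v|_{W_v}$ is injective on $V$. Statement (i) follows as in the proof of the theorem.

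(ii) The group $O_v$ is transitive on the edges of $\Delta_v$. An element moving $\bp_v$ a distance $d$ is therefore a product of $d+1$ elements, each fixing $\bp_v$ or $\by_v$. If the diameter were finite then every $f\in V$ would be bounded.

(iii) Let $\Omega_v$ be the stabiliser of $[v]$ in $\Omega$. It preserves $U_v$ and $Z_v$ and permutes the $H_{v,i}$. So $f_v$ extends to a homogeneous quasimorphism of $A\Omega_v$, and is invariant under conjugation by $\Omega_v$. For $\phi\in A$ put
\[f'(\phi)=\sum_{\omega\in\Omega}f_v(\omega^{-1}\phi\omega).\]
Graph automorphisms normalise $S$ and $C$, and $\omega^{-1}W_v\omega=W_{v\omega}$. Hence $f'$ vanishes on $S$ and $C$, and equals $|\Omega_v|f_v$ on $W_v$. As $f'$ is $\Omega$-invariant, $\phi\omega\mapsto f'(\phi)$ is a quasimorphism of $A\rtimes\Omega$. Its homogenisation agrees with $f'$ on $A$, and depends linearly and injectively on $f$.
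\end{proof}

\section{Normal conjugating automorphisms}\label{sec:nconj}

By Theorem \ref{thm:known}, $S\NConj(G)$ is a subgroup of $A$. Each component of the graph $\G^x$ of the introduction is a union of components of $\G\bs x^\perp$. Relative components of this kind are used by Day and Wade \cite{DW} to generate relative automorphism groups.

\begin{theorem}\label{thm:nconj}
$A=S\NConj(G)$ if and only if, for every $x\in X$, each component of $\G^x$ contains at most one component of $\G\bs x^\perp$ having more than one vertex. Otherwise $S\NConj(G)$ has infinite index in $A$.
\end{theorem}

\begin{proof}
Suppose the condition holds. We show that each elementary conjugating automorphism $\alpha_{D,x}$ lies in $S\NConj(G)$. If $D=\{y\}$, then $x\in\ad(y)$ and $\alpha_{D,x}=\tau_{y,x}\tau_{y^{-1},x}\in S$. Otherwise let $\hat D$ be the component of $\G^x$ containing $D$. Each set $\ad(v)\bs x^\perp$ is contained in $\hat D$ or disjoint from it, so $\alpha_{\hat D,x}\in\NConj(G)$. As $\hat D\bs D$ is a union of one-vertex components, $\alpha_{D,x}\in S\alpha_{\hat D,x}$.

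For the converse fix $x$. For $y\notin x^\perp$ and $\phi\in C$, write $y\phi=y^g$ and let $e_y(\phi)$ be the exponent sum of $x$ in $g$. This is well defined because the centraliser of $y$ is $G(y^\perp)$. It gives a homomorphism $e_y:C\to\ZZ$ because $C$ acts trivially on the Abelianisation of $G$.

If $y$ and $y'$ lie in the same component of $\G\bs x^\perp$, then $e_y=e_{y'}$, as this holds on the generators of $C$. If they lie in a common set $\ad(v)$, then $e_y$ and $e_{y'}$ agree on $\NConj(G)$. So they agree on $\NConj(G)$ whenever $y$ and $y'$ lie in the same component of $\G^x$. Next, suppose the component of $\G\bs x^\perp$ containing $y$ has more than one vertex. Then $x\notin\ad(y)$. For $\phi\in S\cap C$ we may choose $g\in U_y$, so $e_y$ vanishes on $S\cap C$.

Now let $D$ and $D'$ be distinct components of $\G\bs x^\perp$, each with more than one vertex, lying in one component of $\G^x$. Choose $y\in D$ and $y'\in D'$. Then $e_y-e_{y'}$ vanishes on
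\[(S\cap C)\NConj(G)=C\cap S\NConj(G),\]
and takes the value $n$ on $\alpha_{D,x}^n$. So no non-zero power of $\alpha_{D,x}$ lies in $S\NConj(G)$.
\end{proof}

\begin{exam}
This condition is strictly stronger than being balanced, even for connected graphs. Take a path $x_1,\ldots,x_7$ and an isolated vertex $v$, and join all eight vertices to a new vertex. The only non-empty sets $\out(x)$ are $\out(x_1)=\{x_3\}$, $\out(x_7)=\{x_5\}$ and $\out(v)=\{x_1,\ldots,x_7\}$. So $\G$ is balanced and $A=SM$. On the other hand $\ad(v)=X$, so $\G^{x_4}$ is connected, and it contains the components $\{x_1,x_2\}$ and $\{x_6,x_7\}$ of $\G\bs x_4^\perp$. Hence $S\NConj(G)$ has infinite index in $A$.
\end{exam}

\end{document}
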